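\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand\GM{\mathcal{GM}}
\newcommand\FF{\mathbb{F}}
\newcommand\wb{\widetilde{b}}
\newcommand\wchi{\widetilde{\chi}}
\newcommand\oq{/\!\!/}

\title[The generalized Morse complex of a simplex]
{The generalized Morse complex of a simplex, invariant matchings and a conjecture of Scoville}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scoville conjectured that the $n$-simplex and its boundary have homotopy equivalent generalized Morse complexes for all $n \ge 2$. We disprove this by showing that for $n=5$ the Euler characteristics differ by $6$ modulo $18$. For every $n \ge 4$, we show that there is no equivariant homotopy equivalence, and that the relative homology of the pair has doubly exponential dimension. No machine computation is used.
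\end{abstract}

\maketitle

\section{Introduction}

For a finite graph $G$, the \emph{matching complex} $M(G)$ is the simplicial complex whose faces are the sets of pairwise disjoint edges of $G$. For a finite simplicial complex $K$, let $H(K)$ be the Hasse diagram of its poset of nonempty faces. A matching of $H(K)$ is a \emph{discrete vector field} on $K$. The acyclic ones are the gradients of the discrete Morse functions of Forman \cite{F}.

Chari and Joswig \cite{CJ} introduced the complex $\mathcal{M}(K)$ of acyclic matchings, together with its subcomplex $\mathcal{M}_P(K)$ generated by the faces of maximal cardinality. Dropping acyclicity, one gets the \emph{generalized Morse complex}
$$\GM(K) := M(H(K))$$
of Scoville and Zaremsky \cite{SZ}.

Let $\Delta^n$ be the $n$-simplex. Scoville \cite{S} determined the homotopy types of $\mathcal{M}(\Delta^3)$, $\mathcal{M}(\partial\Delta^3)$ and $\GM(\Delta^3)$. He verified
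\begin{equation}\label{conj}
\GM(\Delta^n) \simeq \GM(\partial \Delta^n)
\end{equation}
for $n=2,3$, and conjectured it for all $n \ge 2$ (\cite[Conjecture~28]{S}).

We show that this conjecture is false. The complexes are large, but few of their faces are invariant under a suitable group of permutations, and these faces can be counted by hand. The tools are classical: counting modulo $p$ by the fixed points of a $p$-group, and Smith theory.

In \S2, we reduce the comparison of the two complexes to one subgraph of a cube, and state the counterexample, which has $n=5$. It is proved in \S3. In \S4, we treat all $n \ge 4$, and show that neither the inclusion nor any equivariant equivalence can realize \eqref{conj}. The parallel conjecture for $\mathcal{M}_P$ (\cite[Conjecture~23]{S}) is not settled here; see \S5.

\section{The generalized Morse complexes of $\Delta^n$ and $\partial\Delta^n$}

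Graphs may have multiple edges and loops. A loop covers one vertex, and it may belong to a matching. Set
$$z(G) := \sum_{\mu} (-1)^{\#\mu} = -\wchi(M(G)),$$
where $\mu$ runs over all matchings of $G$, including the empty one. We have
$$M(G \sqcup G') = M(G) * M(G') \quad \text{and} \quad z(G \sqcup G') = z(G)\,z(G').$$
If $G$ is simple and $v$ is a vertex, then sorting the matchings by the edge covering $v$ gives
\begin{equation}\label{rec}
z(G) = z(G-v) - \sum_{w \text{ adjacent to } v} z(G-v-w).
\end{equation}

Let $Q_r$ be the graph of the $r$-cube. Its vertices are the subsets of $[r]=\{1,\dots,r\}$, and an edge of \emph{direction} $i$ joins a set $A \not\ni i$ to $A \cup \{i\}$. We write $Q_r'$ for $Q_r$ with one vertex deleted, and $Q_r''$ for $Q_r$ with two adjacent vertices deleted. Up to isomorphism, these graphs do not depend on the choices.

\begin{exmp}\label{cube}
For the $6$-cycle $C_6$, we have $z(C_6)=1-6+9-2=2$. For the path $P_5$ with five vertices, we have $z(P_5)=1-4+3=0$.

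The graph $Q_3'$ is $C_6$ with a new vertex joined to three alternate vertices. By \eqref{rec},
$$z(Q_3') = z(C_6) - 3z(P_5) = 2.$$
The graph $Q_3''$ is $C_6$ with a long diagonal. Deleting the ends of the diagonal leaves two disjoint edges, so the matchings containing the diagonal contribute $0$ to $z(Q_3'')$. Hence
$$z(Q_3'') = 2 \quad \text{and} \quad z(Q_3) = z(Q_3') - 3z(Q_3'') = -4.$$
\end{exmp}

Let $n \ge 2$, and let $V:=[n+1]$ be the vertex set of $\Delta^n$. Then
$$H(\Delta^n) = Q_{n+1} - \{\emptyset\} \quad \text{and} \quad H(\partial\Delta^n) = Q_{n+1} - \{\emptyset, V\}.$$
We also need the graph
$$L_n := Q_{n+1} - \{\, \emptyset,\ V,\ V \setminus \{n+1\} \,\}.$$
The next lemma is the usual decomposition of a matching complex at a vertex.

\begin{lem}\label{relative}
With any coefficients, we have
$$H_q(\GM(\Delta^n), \GM(\partial\Delta^n)) \cong \widetilde H_{q-1}(M(L_n))^{\oplus (n+1)}$$
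for all $q$. In particular,
$$\chi(\GM(\Delta^n)) - \chi(\GM(\partial\Delta^n)) = (n+1)\, z(L_n).$$
\end{lem}

\begin{proof}
The relative chain complex has a basis consisting of the matchings which cover $V$. Such a matching contains exactly one edge $\{F,V\}$, where $F$ is a facet of $\partial\Delta^n$. Its other edges form an arbitrary matching of $H(\partial\Delta^n)-F \cong L_n$. The relative differential removes only these other edges. Hence the relative complex is a direct sum of $n+1$ copies of the augmented chain complex of $M(L_n)$, shifted by one. The second assertion follows by taking Euler characteristics.
\end{proof}

The following is our main result.

\begin{thm}\label{main}
We have
$$\chi(\GM(\Delta^5)) - \chi(\GM(\partial\Delta^5)) \equiv 6 \pmod{18}.$$
Hence $\GM(\Delta^5)$ and $\GM(\partial\Delta^5)$ have non-isomorphic homology over every field, and \eqref{conj} fails for $n=5$.
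\end{thm}

\section{The proof of Theorem~\ref{main}}

We first describe the invariant matchings of a graph with a group action.

\begin{dfn}
Let a finite group $P$ act on a graph $G$. We call a $P$-orbit of edges \emph{admissible} if it is a matching. Let $G \oq P$ be the following graph.
\begin{itemize}
\item[(a)] Its vertices are the $P$-orbits of vertices of $G$.
\item[(b)] Its edges are the admissible orbits. The orbit of an edge with ends $u,v$ has ends $Pu$ and $Pv$. It is a loop if $Pu=Pv$.
\end{itemize}
\end{dfn}

\begin{lem}\label{fixed}
With the above notation, the following hold.
\begin{itemize}
\item[(i)] Taking unions is a bijection from the matchings of $G \oq P$ to the $P$-invariant matchings of $G$.
\item[(ii)] The fixed point set $|M(G)|^P$ is homeomorphic to $|M(G \oq P)|$.
\item[(iii)] If $P$ is a $p$-group, then $z(G) \equiv z(G \oq P) \pmod p$.
\end{itemize}
\end{lem}

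\begin{proof}
(i) An invariant matching is a union of admissible orbits. The orbit of an edge with ends $u,v$ covers exactly $Pu \cup Pv$. So a union of admissible orbits is a matching if and only if these orbits are pairwise disjoint as edges of $G \oq P$.

(ii) A point of $|M(G)|$ is fixed if and only if its barycentric coordinates are constant on orbits. By (i), such a point is a unique convex combination of the barycenters of admissible orbits forming a matching of $G \oq P$.

(iii) The non-invariant matchings fall into $P$-orbits whose sizes are divisible by $p$, and $(-1)^{\#\mu}$ is constant on each of them. So only the invariant matchings count modulo $p$. If $p$ is odd, each admissible orbit has odd size, and the bijection of (i) preserves signs. If $p=2$, signs do not matter.
\end{proof}

\begin{lem}\label{rotation}
Let $P$ be generated by the cyclic permutation $(1\,2\,3)$, acting on $Q_r$ with $r \ge 3$. Assign to $A \subset [r]$ the level $\#(A \cap [3])$.
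\begin{itemize}
\item[(i)] Every orbit of edges of direction $i>3$ is admissible.
\item[(ii)] No orbit of edges between the levels $0$ and $1$, or between the levels $2$ and $3$, is admissible.
\item[(iii)] For each $X \subset [r] \setminus [3]$, the edges between the levels $1$ and $2$ whose ends meet $[r] \setminus [3]$ in $X$ form two orbits. Both are admissible.
\end{itemize}
\end{lem}

\begin{proof}
(i) Such an orbit consists of edges of one direction, and these are disjoint.

(ii) The end of level $0$ or $3$ is fixed, while the other end is moved. So the three edges of the orbit share a vertex.

(iii) These edges form a hexagon, which $P$ rotates by two steps. The two orbits are the perfect matchings of this hexagon.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{main}]
By Lemma~\ref{relative}, it suffices to show that $z(L_5) \equiv 1 \pmod 3$.

Let $P$ be generated by $(1\,2\,3)$. It fixes the three vertices $\emptyset$, $[6]$ and $[5]$ deleted from $Q_6$, so it acts on $L_5$. A vertex orbit is determined by its level and by a subset of $\{4,5,6\}$. The vertex $\emptyset$ has level $0$, while $[5]$ and $[6]$ are adjacent vertices of level $3$. Hence Lemma~\ref{rotation} gives
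$$L_5 \oq P = Q_3' \sqcup D \sqcup Q_3''.$$
Here $D$ comes from the levels $1$ and $2$. It consists of two copies of the cube on $\{4,5,6\}$, in which corresponding vertices are joined by two parallel edges.

Let $P'$ be generated by $(4\,5\,6)$. It commutes with $P$, and so it acts on $D$. We apply Lemma~\ref{rotation} to the two cubes in $D$, and find that $D \oq P'$ has three components.
\begin{itemize}
\item The vertices over $\emptyset$ give a double edge.
\item The vertices over $\{4,5,6\}$ give a double edge.
\item The vertices over the subsets of size $1$ or $2$ give a $4$-cycle in which every edge is doubled.
\end{itemize}
A double edge has $z=1-2=-1$. The doubled $4$-cycle has $8$ edges and $2 \cdot 2^2 = 8$ perfect matchings, so it has $z=1-8+8=1$. By Lemma~\ref{fixed}~(iii), we get $z(D) \equiv 1 \pmod 3$.

Using Lemma~\ref{fixed}~(iii) again, together with Example~\ref{cube}, we conclude that
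\[
z(L_5) \equiv z(Q_3')\, z(D)\, z(Q_3'') \equiv 2 \cdot 1 \cdot 2 \equiv 1 \pmod 3. \qedhere
\]
\end{proof}

\section{Relation to Smith theory}

The symmetric group $\mathfrak{S}_{n+1}$ acts on both sides of \eqref{conj}. In this section, we compare the fixed point sets of a $2$-subgroup.

\begin{thm}\label{all n}
Let $n \ge 4$, and set $s := \lfloor (n-2)/2 \rfloor$.
\begin{itemize}
\item[(i)] The spaces $\GM(\Delta^n)$ and $\GM(\partial\Delta^n)$ are not $\mathfrak{S}_{n+1}$-equivariantly homotopy equivalent.
\item[(ii)] We have
$$\sum_q \dim H_q(\GM(\Delta^n), \GM(\partial\Delta^n); \FF_2) \ \ge\ (n+1) \cdot 4^{3^s-1}.$$
In particular, the inclusion $\GM(\partial\Delta^n) \subset \GM(\Delta^n)$ is not a homotopy equivalence.
\end{itemize}
\end{thm}

For a graph $G$, set
$$\wb(G) := \sum_q \dim \widetilde H_q(M(G); \FF_2).$$
Clearly $\wb(G) \ge |z(G)|$. The formula for the homology of a join gives $\wb(G \sqcup G') = \wb(G)\,\wb(G')$.

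We use two standard facts about a finite group $P$ acting simplicially on a finite complex $X$ (see \cite[Chapter~III]{B}).
\begin{itemize}
\item If $P$ is a $2$-group, the sum of the mod $2$ Betti numbers of $|X|^P$ is at most that of $X$. This is the Smith--Floyd inequality.
\item We have $\sum_{g \in P} \chi(|X|^g) = \#P \cdot \chi(|X|/P)$.
\end{itemize}
Let $P$ be a $2$-group acting on a graph $G$. By Lemma~\ref{fixed}~(ii), these facts give
\begin{equation}\label{smith}
\wb(G) \ge \wb(G \oq P) \qquad \text{if $G \oq P$ has an edge,}
\end{equation}
and
\begin{equation}\label{burnside}
\sum_{g \in P} z(G \oq \langle g \rangle) \equiv 0 \pmod{\#P}.
\end{equation}

To compute $z$ for a graph with loops, note the following. If a vertex carries exactly one loop, then adding or removing this loop cancels all matchings in which the vertex is not covered by an ordinary edge. Thus, if each vertex carries at most one loop, then $z$ is the signed count of the loopless matchings which cover all vertices with loops.

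\begin{lem}\label{four}
The integers $z(Q_4)$, $z(Q_4')$ and $z(Q_4'')$ are nonzero. Moreover,
$$\wb(Q_4) \ge 9, \qquad \wb(Q_4') \ge 1, \qquad \wb(Q_4'') \ge 6.$$
\end{lem}

\begin{proof}
Write the vertices of $Q_4$ as vectors $x \in \{0,1\}^4$. Consider the commuting involutions
$$\tau(x) = (1-x_1, x_2, x_3, x_4) \quad \text{and} \quad \sigma(x) = (x_1, x_3, x_2, x_4).$$

The graph $Q_4 \oq \langle\tau\rangle$ is $Q_3$ with a loop at every vertex. Since $Q_3$ has $9$ perfect matchings, each with $4$ edges, we have $z(Q_4 \oq \langle\tau\rangle) = 9$. So $z(Q_4)$ is odd, and $\wb(Q_4) \ge 9$ by \eqref{smith}.

Take $Q_4' = Q_4 - (0,0,0,0)$. An edge of direction $2$ or $3$ has exactly one end fixed by $\sigma$, so its orbit is not admissible. Hence
$$Q_4' \oq \langle\sigma\rangle = Q_2' \sqcup Q_2 \sqcup Q_2.$$
Each of these components has $z=-1$. So $z(Q_4')$ is odd, and $\wb(Q_4') \ge 1$.

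Finally, take $Q_4'' = Q_4 - \{(0,1,1,1),(1,1,1,1)\}$. It is stable under $\tau$ and $\sigma$. The orbits of $\tau\sigma$ on its vertices are
\begin{align*}
a_j &= \{(0,0,0,j),(1,0,0,j)\}, & b &= \{(0,1,1,0),(1,1,1,0)\},\\
c_j &= \{(0,1,0,j),(1,0,1,j)\}, & c_j' &= \{(1,1,0,j),(0,0,1,j)\},
\end{align*}
where $j=0,1$. The graph $Q_4'' \oq \langle\tau\sigma\rangle$ has one loop at each of $a_0$, $a_1$ and $b$. Its other edges are
$$a_0a_1, \quad c_0c_1, \quad c_0'c_1', \quad bc_0, \quad bc_0', \quad a_jc_j, \quad a_jc_j', \quad c_jc_j' \qquad (j=0,1).$$
A loopless matching covering $a_0,a_1,b$ contains $bc_0$ or $bc_0'$, and the two cases are symmetric. Assume that it contains $bc_0$.

\smallskip
\noindent\emph{Case 1.} It contains $a_0a_1$. The remaining edges form an arbitrary matching of the path $c_0', c_1', c_1$. This case contributes $1-2=-1$.

\smallskip
\noindent\emph{Case 2.} It contains $a_0c_0'$. Then it has exactly one more edge, which is $a_1c_1$ or $a_1c_1'$. This case contributes $-2$.

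\smallskip
Therefore $z(Q_4'' \oq \langle\tau\sigma\rangle) = -6$, and $\wb(Q_4'') \ge 6$ by \eqref{smith}.

The graph $Q_4'' \oq \langle\tau\rangle$ has seven vertices, each with one loop, so it has $z=0$. The graph $Q_4'' \oq \langle\sigma\rangle$ has a single edge as a component, so it also has $z=0$. Now \eqref{burnside} for $P=\langle\tau,\sigma\rangle$ gives $z(Q_4'') \equiv 2 \pmod 4$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{all n}]
Let $P$ be generated by the transpositions
$$(1\ 2),\ (3\ 4),\ \dots,\ (2s-1\ \ 2s).$$
Set $r := n+1-2s \in \{3,4\}$ and $t := 3^s \ge 3$.

An edge of $Q_{n+1}$ of direction $i \le 2s$ has exactly one end fixed by the transposition which moves $i$. So its orbit is not admissible. The orbits of all other edges are admissible. Hence $Q_{n+1} \oq P$ is a disjoint union of $t$ copies of $Q_r$. They are indexed by the vectors in $\{0,1,2\}^s$ recording how many elements of each pair $\{2l-1,2l\}$ a set contains.

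The vertex $\emptyset$ lies in the copy $(0,\dots,0)$. The adjacent vertices $V$ and $V \setminus \{n+1\}$ lie in the copy $(2,\dots,2)$. Let $R$ be the disjoint union of $Q_r'$ and $t-2$ copies of $Q_r$. Then
$$H(\Delta^n) \oq P = R \sqcup Q_r, \qquad H(\partial\Delta^n) \oq P = R \sqcup Q_r', \qquad L_n \oq P = R \sqcup Q_r''.$$

(i) By \eqref{rec}, we have $z(Q_r) - z(Q_r') = -r\,z(Q_r'')$. So Lemma~\ref{fixed}~(ii) gives
$$\chi(|\GM(\Delta^n)|^P) - \chi(|\GM(\partial\Delta^n)|^P) = r\, z(Q_r')\, z(Q_r)^{t-2}\, z(Q_r'').$$
This is nonzero by Example~\ref{cube} and Lemma~\ref{four}. An equivariant homotopy equivalence would restrict to a homotopy equivalence of the $P$-fixed point sets, so none exists.

(ii) By \eqref{smith}, we have
$$\wb(L_n) \ \ge\ \wb(Q_r')\, \wb(Q_r)^{t-2}\, \wb(Q_r'').$$
If $r=3$, the right side is at least $2 \cdot 4^{t-2} \cdot 2 = 4^{t-1}$ by Example~\ref{cube}. If $r=4$, it is at least $6 \cdot 9^{t-2} \ge 4^{t-1}$ by Lemma~\ref{four}. The assertion now follows from Lemma~\ref{relative}.
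\end{proof}

\section{Final Remarks}

Theorem~\ref{main} excludes every homotopy equivalence for $n=5$, which is enough to refute \cite[Conjecture~28]{S}. For the other $n \ge 4$, Theorem~\ref{all n} does not exclude an equivalence which ignores both the inclusion and the symmetry. By Lemma~\ref{relative}, an affirmative answer to the following question would do so.

\begin{ques}
Is $z(L_n) \ne 0$ for all $n \ge 4$?
\end{ques}

Our argument does not apply directly to $\mathcal{M}_P$. An invariant acyclic matching may extend to one of maximal cardinality only in a non-invariant way, and so we have no join decomposition of the fixed point sets. Thus the following conjecture of Scoville (\cite[Conjecture~23]{S}) is left open.

\begin{ques}
Is $\mathcal{M}_P(\Delta^n) \simeq \mathcal{M}_P(\partial\Delta^n)$ for all $n \ge 2$?
\end{ques}

\end{document}
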